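\documentclass{elsart}

\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\pp}{\noindent {\em Proof. }}
\newcommand{\epf}{\hfill$\Box$}
\newcommand{\tr}[1]{{}^t\!#1}
\newcommand{\rsl}{\mathrm{sl}}
\newcommand{\wg}{\widehat{G}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Gradings on Lie Algebras of Type ``A'':\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahturin and Zaicev stated that a grading of $\rsl(n)$ by a finite abelian group $G$, over an algebraically closed field of characteristic zero, always comes from an associative grading or from an involution grading of $M_n$. This is false in general. We prove it for all pairs $(n,G)$ for which it is true, and give a counterexample for every other pair. The same short argument shows that the statement holds without exception once antiautomorphisms of order $4$ are admitted along with involutions. No structure theory of graded algebras is used.
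\end{abstract}

\begin{keyword}
Graded algebra \sep simple Lie algebra \sep involution \sep Frobenius--Schur indicator
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s0}

This paper gives a short proof of the description of the gradings on $\rsl(n)$ by a finite abelian group $G$. According to the main theorem of Bahturin and Zaicev \cite{BZ}, each such grading is of Type I, restricted from an associative grading of $M_n$, or of Type II, built from an involution grading of $M_n$. \emph{That theorem cannot be proved as stated, since it fails for $n=8$ and $G=\ZZ_4^3$.} We prove instead that it holds whenever $n$ is odd, or $n\le 6$, or $G$ has no subgroup $\ZZ_4^3$, and that the gradings it misses are given by the same construction with an antiautomorphism of order $4$ in place of the involution (Theorem \ref{tmain}). We then find the exact set of pairs $(n,G)$ for which the original statement is true (Theorem \ref{tsharp}).

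The existence of an error is known. The arXiv version of \cite{BZ} relies on the invariance of the elementary and fine tensor factors of $M_n$ under an outer automorphism; the analogous claim for involutions was corrected in \cite{BZinv}. The journal version, and its extension \cite{BKM} to positive characteristic, rely on \cite[Proposition 6.4]{BZ}, to which Elduque \cite{E} found a counterexample. Correct classifications were obtained by Elduque \cite{E} for fine gradings and by Bahturin and Kochetov \cite{BK} in general; see also the monograph \cite{EK}. They work with an antiautomorphism that need not be an involution, and they go through the structure of graded matrix algebras, graded division algebras and a canonical form for the antiautomorphism. Our proof needs none of these, and does not separate fine, elementary and mixed gradings. It decomposes $F^n$ under one finite group of isometries and applies the Frobenius--Schur formula. Like the theorem of \cite{BZ}, our result is a reduction to associative gradings; we do not repeat the classification of those, or the classification up to isomorphism in \cite{BK}.

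Several ingredients are borrowed. Lemma \ref{ltwist} is the exchange argument of \cite{BZ,BKM}. The extraction of square roots in Lemma \ref{ltheta} is a coordinate-free form of a step in \cite{BZ}. Sign functions like our $s_i$ occur in \cite{E,EK} and in the work of Yu \cite{Yu} on maximal abelian subgroups. For $n=8$ the form in Proposition \ref{pex} belongs to the family studied in \cite{E}, and the credit for the counterexample should go to Elduque. We have not found in the literature the argument of Lemma \ref{lsigns}, the description by antiautomorphisms of order $4$, or the list in Theorem \ref{tsharp}.

\section{Notation and standard facts}\label{s1}

Throughout, $F$ is an algebraically closed field of characteristic zero and $G$ is a finite abelian group with identity $e$ and character group $\wg$. We put $V=F^n$, $R=M_n=\mathrm{End}\,V$, $L=\rsl(n)$, and $(\Ad T)(X)=TXT^{-1}$. A $G$-grading of an algebra is equivalent to an action of $\wg$ by automorphisms: $\chi\ast X=\chi(g)X$ for $X$ of degree $g$. A linear map preserves all components if and only if it commutes with this action.

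By the Skolem--Noether theorem, every antiautomorphism of $R$ has the form
\begin{equation}\label{edag}
X^\dagger=\Phi^{-1}(\tr{X})\Phi
\end{equation}
with $\Phi$ invertible. It is an involution exactly when $\tr{\Phi}=\pm\Phi$. It commutes with $\Ad T$ exactly when $T^\dagger T$ is scalar, that is, when $\tr{T}\Phi T$ is a multiple of $\Phi$. Besides Maschke's theorem and Schur's lemma, we use two classical results.

\begin{enumerate}
\item[(A)] \cite[Chapter IX, Theorem 5]{J} Every automorphism of $L$ is either \emph{inner}, $X\mapsto TXT^{-1}$, or of the form $X\mapsto -X^\dagger$. For $n\le2$ all automorphisms are inner. For $n\ge3$ those of the second form are not, and we call them \emph{outer}.
\item[(B)] (Frobenius--Schur, \cite[Section 13.2]{S}) Let $W$ be an irreducible module for a finite group $Q$, with a nonzero invariant bilinear form $b$. Then $b$ is unique up to a scalar, $b(v,u)=\ve b(u,v)$ for some $\ve=\pm1$, and $\sum_{T\in Q}\Tr(T^2|_W)=\ve|Q|$.
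\end{enumerate}

\section{Three types of gradings}\label{s2}

Let $R=\bigoplus_{g\in G}\wR_g$ be an associative grading. The grading $L_g=L\cap\wR_g$ is said to be of \emph{Type I}.

Now let $m=1$ or $2$, let $f\in G$ have order $2m$, and let $\theta$ be an antiautomorphism of $R$ that preserves each $\wR_g$ and satisfies $\theta^{2m}=\id$. Fix a primitive root of unity $\zeta$ of order $2m$, and let $R^{[k]}$ be the eigenspace of $-\theta$ with eigenvalue $\zeta^k$. Put
\begin{equation}\label{etype}
L_g=L\cap\bigoplus_{k=0}^{2m-1}\left(\wR_{gf^{-k}}\cap R^{[k]}\right).
\end{equation}
By Lemma \ref{ltwist} below this is a grading of $L$. We say that it is of \emph{Type II} if $m=1$ and of \emph{Type III} if $m=2$.

For $m=1$ the map $\theta$ is an involution, and $R^{[0]}$, $R^{[1]}$ are the spaces $R^{(-)}$, $R^{(+)}$ of skew-symmetric and symmetric elements. Automorphisms and antiautomorphisms preserve the trace, so $R^{(-)}\subset L$ and $\wR_g\subset L$ for $g\ne e$. Thus, with $h=f$, formula (\ref{etype}) becomes
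$$
L_g=\wR_g^{(-)}\oplus\wR_{gh}^{(+)}\quad(g\neq h),\qquad
L_h=\wR_h^{(-)}\oplus(\wR_e^{(+)}\cap L),
$$
which is the definition of Type II in \cite{BZ}. Each type is closed under inner automorphisms, so we need not speak of gradings up to conjugacy.

\section{The action of the dual group}\label{s3}

Let $L$ be $G$-graded. If $\wg$ acts by inner automorphisms, the same conjugations give an action on the associative algebra $R$, and the grading is of Type I.

Otherwise we call the grading \emph{outer}. Then $n\ge3$, and the formulas in (A) extend the action to $R=L\oplus FI$, with $\chi\ast I=I$ for inner and $\chi\ast I=-I$ for outer $\chi$. This sign is a nontrivial character of $\wg$, so it equals $\chi(h)$ for an element $h\in G$ of order $2$. Hence $\chi$ acts on $R$ as an automorphism if $\chi(h)=1$, and as the negative of an antiautomorphism if $\chi(h)=-1$.

\begin{lemma}\label{ltwist}
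Formula (\ref{etype}) defines a $G$-grading of $L$. Conversely, suppose we are given an outer grading, an antiautomorphism $\theta$ of $R$ commuting with $\wg$, and $f\in G$, such that $\theta^{2m}=\id$ and $f^m=h$, where $m=1$ or $2$. Then the grading has the form (\ref{etype}).
\end{lemma}

\pp Put $\rho(\chi)=(-\theta)^j$, where $\chi(f)=\zeta^j$. This is an action of $\wg$ on $R$. The map $\rho(\chi)$ is an automorphism if $\chi(f^m)=1$, and the negative of an antiautomorphism otherwise. On $R^{[k]}$ it is multiplication by $\chi(f^k)$. So if an action of $\wg$ commuting with $\theta$ is multiplied by $\rho$, the degrees in $R^{[k]}$ are multiplied by $f^k$.

Multiplying the action attached to $\bigoplus\wR_g$ by $\rho$, we get an action by Lie automorphisms that preserves $L$ and has the eigenspaces (\ref{etype}). Conversely, multiplying the action attached to the given outer grading by $\rho^{-1}$, we get an action by associative automorphisms commuting with $\theta$. Its eigenspaces are the required $\wR_g$.\epf

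It remains to find $\theta$.

\section{Outer gradings}\label{s4}

Fix an outer grading, the subgroup $\Lambda=\{\chi\in\wg\mid\chi(h)=1\}$, and a character $\vp\notin\Lambda$. Write $\vp\ast X=-X^\dagger$ as in (\ref{edag}), and put
$$
b(u,v)=\tr{u}\,\Phi v,\qquad U=\Phi^{-1}\,\tr{\Phi}.
$$
Then
\begin{equation}\label{eU}
b(v,u)=b(u,Uv),\qquad X^{\dagger\dagger}=UXU^{-1},\qquad U^\dagger U=I,
\end{equation}
and the isometries of $b$ are the matrices $S$ with $S^\dagger S=I$. An isometry satisfies $S^{\dagger\dagger}=S$, so it commutes with $U$. Also $\Ad S$ commutes with $\dagger$, so the antiautomorphism $\theta_S(X)=SX^\dagger S^{-1}$ satisfies
\begin{equation}\label{esq}
\theta_S^2=\Ad(S^2U).
\end{equation}

Let $Q$ be the group of isometries $T$ such that $\Ad T$ is the action of an element of $\Lambda$. Each $\lambda\in\Lambda$ commutes with $\vp$, so its conjugating matrix can be rescaled to an isometry, which is unique up to sign. Therefore $Q$ is finite and its elements commute up to sign. In particular, \emph{all squares in $Q$ are central}. So is $U$, which lies in $Q$ because $\vp^2$ acts as $\Ad U$. The characters outside $\Lambda$ act precisely as the maps $-\theta_T$, $T\in Q$.

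Below, submodules are $Q$-submodules of $V$. By (\ref{eU}), orthogonality of submodules is a symmetric relation. A \emph{hyperbolic pair} is a nondegenerate submodule $P\oplus P'$, where $P$ and $P'$ are irreducible and $b$ vanishes on each of them.

\begin{lemma}\label{lwitt}
The space $V$ is an orthogonal direct sum of hyperbolic pairs and of nondegenerate irreducible submodules $W_1,\ldots,W_q$, $q\geq0$.
\end{lemma}

\pp We can pass to orthogonal complements, so it suffices to find one summand. The pairing between two irreducible submodules is either zero or nondegenerate. If $b$ is nonzero on some irreducible submodule, take that submodule. If not, choose any irreducible $P$. By Maschke's theorem there is an irreducible $P'$ with $b(P,P')\ne0$, and $P\oplus P'$ is a hyperbolic pair.\epf

A central element of $Q$ is a scalar on every irreducible submodule. Being an isometry, it acts as $\pm1$ on each $W_i$, and by mutually inverse scalars on the two halves of a hyperbolic pair. For $T\in Q$, let $s_i(T)=\pm1$ be the scalar by which $T^2U$ acts on $W_i$. We call $T$ \emph{balanced} if $s_1(T)=\cdots=s_q(T)$.

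\begin{lemma}\label{ltheta}
There is an antiautomorphism $\theta$ of $R$ commuting with $\wg$ such that $\theta^4=\id$. If $Q$ has a balanced element, we can arrange that $\theta^2=\id$.
\end{lemma}

\pp Take $T\in Q$, balanced if possible, and put $c=s_1(T)$, or $c=1$ if $q=0$. On a hyperbolic pair $P\oplus P'$ the matrix $T^2U$ acts by scalars $\mu,\mu^{-1}$. Choose $\alpha$ with $\alpha^2\mu=c$, and let $N$ act as $\alpha$ on $P$ and as $\alpha^{-1}$ on $P'$. Do this for every pair, and let $N$ be the identity on each $W_i$.

Then $N$ is an isometry commuting with $Q$, so $\theta=\theta_{NT}$ commutes with $\dagger$ and with $\Ad Q$, hence with $\wg$. By (\ref{esq}), $\theta^2=\Ad(N^2T^2U)$. The matrix $N^2T^2U$ equals $c$ on every hyperbolic pair and $s_i(T)$ on $W_i$. Its square is therefore $I$, and it is scalar if $T$ is balanced.\epf

\begin{lemma}\label{lsigns}
Suppose that $Q$ has no balanced element. Then $h$ is a square in $G$, the group $G$ contains $\ZZ_4^3$, $q\ge4$, and every submodule of $V$ has even dimension.
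\end{lemma}

\pp By (\ref{eU}), the scalar by which $U$ acts on $W_i$ is the sign $\ve$ of fact (B). Hence
\begin{equation}\label{eFS}
\sum_{T\in Q}s_i(T)=\frac{|Q|}{\dim W_i}>0.
\end{equation}
If $Q$ were abelian, we would have $\dim W_i=1$, and (\ref{eFS}) would force $s_i(T)=1$ for all $i$ and $T$. So $Q$ contains two anticommuting elements. Taking determinants, we see that every submodule has even dimension.

Regard $\Hom(W_i,W_j)$ as a subspace of $R$ by means of the decomposition in Lemma \ref{lwitt}. For any $\chi\in\wg$, the square $\chi^2$ acts as $\Ad C$, where $C=T^2$ or $T^2U$ is central in $Q$. So $\chi^2$ acts on $\Hom(W_i,W_j)$ as $c_ic_j$, where $c_i=\pm1$ is the value of $C$ on $W_i$. Let $g_i$ be the degree of a nonzero homogeneous component of some element of $\Hom(W_1,W_i)$, and put $d_i=g_i^2$. Then $\chi(d_i)=c_1c_i$. It follows that $d_1=e$, $d_i^2=e$, and
\begin{equation}\label{ed}
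\chi^2\mbox{ acts on }\Hom(W_i,W_j)\mbox{ as the scalar }\chi(d_id_j).
\end{equation}
If $\chi$ acts as $-\theta_T$, this scalar is $s_i(T)s_j(T)$. We draw two conclusions.

First, $h$ lies in the subgroup generated by the $d_i$. Otherwise some character would satisfy $\chi(h)=-1$ and $\chi(d_i)=1$ for all $i$, and the corresponding $T$ would be balanced. In particular, $h$ is a square.

Second,
\begin{equation}\label{eneq}
h\neq d_id_j\quad\mbox{for all }i,j.
\end{equation}
Otherwise $s_i(T)=-s_j(T)$ for all $T\in Q$, which contradicts (\ref{eFS}).

Write $h$ as a product of as few of the $d_i$ as possible. The factors are independent elements of order $2$. By (\ref{eneq}) and $d_1=e$, there are at least three of them, and $d_1$ is not among them. Thus $q\ge4$, and three of the corresponding $g_i$ generate a subgroup $\ZZ_4^3$.\epf

\begin{theorem}\label{tmain}
Let $F$ be algebraically closed of characteristic zero and let $G$ be a finite abelian group. Every $G$-grading of $\rsl(n)$ is of Type I, II or III. If $n$ is odd, or $n\le6$, or $G$ has no subgroup $\ZZ_4^3$, then every $G$-grading is of Type I or II.
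\end{theorem}

\pp We may assume that the grading is outer. If $Q$ has a balanced element, Lemma \ref{ltheta} and Lemma \ref{ltwist}, with $m=1$ and $f=h$, show that the grading is of Type II. If it has none, then by Lemma \ref{lsigns} the number $n$ is even, $n\ge2q\ge8$, the group $G$ contains $\ZZ_4^3$, and $h=f^2$ for some $f\in G$. The same two lemmas with $m=2$ show that the grading is of Type III.\epf

\section{Exceptional gradings}\label{s5}

The description of the gradings is now complete. In this section we decide when Type III is really needed. Call the pair $(n,G)$ \emph{exceptional} if either
\begin{enumerate}
\item[(i)] $n\equiv0\pmod4$, $n\ge8$, and $G$ contains $\ZZ_4^3$; or
\item[(ii)] $n\equiv2\pmod4$, $n\ge10$, and $G$ contains $\ZZ_4^3\times\ZZ_2$.
\end{enumerate}

\begin{proposition}\label{pex}
If $(n,G)$ is exceptional, then $\rsl(n)$ has a $G$-grading that is neither of Type I nor of Type II.
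\end{proposition}

\pp Let $\iota^2=-1$ and
$$
x=\left(\begin{array}{cc}1&0\\0&-1\end{array}\right),\qquad
y=\left(\begin{array}{cc}0&1\\1&0\end{array}\right).
$$
Split $V$ into four blocks with labels $(r,s)\in\{0,1\}^2$, and in case (ii) a fifth block, which also has the label $(0,0)$. All blocks have dimension $2$, except the first block labelled $(0,0)$, which has dimension $n-6$ in case (i) and $n-8$ in case (ii). So each block has the form $F^k\otimes F^2$ with $k$ odd. On a block labelled $(r,s)$ put
$$
\Phi=I\otimes x^ry^s,\qquad A=\iota^s\,I\otimes x,\qquad B=\iota^r\,I\otimes y.
$$
Let $J$ be $-1$ on the fifth block, if there is one, and $1$ elsewhere.

The matrices $A,B,J$ are isometries of $\Phi$ and commute up to sign. The matrix $U=\Phi^{-1}\,\tr{\Phi}$ acts on the blocks as $(-1)^{rs}$. Hence $X\mapsto-X^\dagger$, $\Ad A$, $\Ad B$ and $\Ad J$ are commuting automorphisms of $L$, of orders dividing $4,4,4,2$. They define a grading by $\ZZ_4^3$ in case (i) and by $\ZZ_4^3\times\ZZ_2$ in case (ii), which we regard as a $G$-grading. Since characters of a subgroup extend to $G$, all four automorphisms come from $\wg$. The first is outer, so the grading is not of Type I.

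Suppose it is of Type II. By (\ref{etype}), the involution $X\mapsto\Psi^{-1}(\tr{X})\Psi$, where $\tr{\Psi}=\ve\Psi$, preserves every $L_g$ and so commutes with $\wg$. Thus
$$
\tr{T}\Psi T=c(T)\Psi,\qquad c(T)\in F,
$$
for all $T$ in the group generated by $A,B,U,J$.

For each block other than the first, one of the matrices $U$, $UA^2$, $UB^2$, $J$ is $-1$ on that block and $1$ on all the others. Such a matrix $E$ satisfies $\Psi^{-1}E\Psi=c(E)E$ and has trace $n-4\neq0$, so it commutes with $\Psi$. Hence $\Psi$ is block diagonal.

A block of $\Psi$ labelled $(r,s)$ is an eigenvector of $\Ad(I\otimes x)$ and of $\Ad(I\otimes y)$, with eigenvalues $(-1)^sc(A)$ and $(-1)^rc(B)$. Therefore $c(A)=(-1)^{s_0}$ and $c(B)=(-1)^{r_0}$ for some $r_0,s_0$, and the block equals $M\otimes x^{r+r_0}y^{s+s_0}$ with $M$ invertible. The condition $\tr{\Psi}=\ve\Psi$ now reads
$$
\tr{M}=\ve(-1)^{(r+r_0)(s+s_0)}M.
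$$
An invertible matrix of odd size is not skew-symmetric, so $(-1)^{(r+r_0)(s+s_0)}=\ve$ for all four labels. This is impossible, since the left side takes both values.\epf

\begin{theorem}\label{tsharp}
Let $F$ and $G$ be as in Theorem \ref{tmain}. All $G$-gradings of $\rsl(n)$ are of Type I or II if and only if the pair $(n,G)$ is not exceptional.
\end{theorem}

\pp By Proposition \ref{pex} and Theorem \ref{tmain}, it remains to prove the following: if some grading is of neither type and $G$ does not contain $\ZZ_4^3\times\ZZ_2$, then $4$ divides $n$.

We use the notation of Section \ref{s4}, choosing the decomposition in Lemma \ref{lwitt} with $q$ as small as possible. Then the $W_i$ are pairwise nonisomorphic. Indeed, by (B) an isomorphism $X:W_i\to W_j$, $i\neq j$, could be rescaled so that $b(Xu,Xv)=-b(u,v)$. The graphs of $X$ and $-X$ would then make $W_i\oplus W_j$ a hyperbolic pair.

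There is no balanced element, so Lemma \ref{lsigns} and its proof apply. Since $G$ contains $\ZZ_4^3$ but not $\ZZ_4^3\times\ZZ_2$, the subgroup $G_0=\{g\in G\mid g^2=e\}$ has order $8$. So $\Lambda/\wg^2$ has order $4$.

Suppose $d_i=d_j$, where $i=j$ is allowed. By (\ref{ed}), the action of $\Lambda$ on $\Hom(W_i,W_j)$ factors through $\Lambda/\wg^2$. By Schur's lemma, each of the four characters of this group occurs there at most once. But $W_i$ and $W_j$ have even dimension, so $\dim\Hom(W_i,W_j)\geq4$. Hence $\dim W_i=\dim W_j=2$ and the trivial character occurs. This means that $W_i\cong W_j$, so $i=j$.

Thus every $W_i$ has dimension $2$, and the $d_i$ are distinct. By (\ref{eneq}) they remain distinct in the group $G_0/\langle h\rangle$ of order $4$. As $q\ge4$, we get $q=4$. The halves of a hyperbolic pair have the same even dimension, so $n\equiv 2q\equiv0\pmod4$.\epf

\end{document}
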